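\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Multisoliton Minimal Surfaces in ${\mathbb R}^3$}
\centerline{\bf and Completeness of the Dressing Method}

\vskip0.5cm
{\small $N$-soliton solutions of the minimal surface equation are constructed on an arbitrary nonplanar background. Repeated dressing of any such background approximates every solution near every point of nonzero curvature. Every catenoidal end is a convergent infinite-soliton dressing of the catenoid, and the finite dressings with embedded ends are characterized geometrically.}
\vskip0.7cm

{\bf 1.} Soap films and world sheets of Euclidean strings are critical points of the area. For the graph of a real function $f(x,t)$ the area is
$$
S[f]=\int {\cal L}\,dx\,dt,\qquad {\cal L}=\sqrt{1+f_x^2+f_t^2}, \eqno(1)
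$$
and its variation gives the equation of a minimal surface (MS)
$$
(1+f_t^2)f_{xx}-2f_xf_tf_{xt}+(1+f_x^2)f_{tt}=0. \eqno(2)
$$

Gutshabash [1] applied the Zakharov-Shabat dressing [2] to the Lax pair of Eq. (2) found in [3], and proposed a one-soliton formula in the form of a curvilinear integral. Related transformations have been studied in geometry. Simple factor dressing of the conformal Gauss map leads to Goursat transformations [4]. Minimal Ribaucour (or Darboux) transformations add planar ends to a surface and obey a permutability theorem [5]. They reduce to a Riccati equation [6], [7], and for the catenoid they have also been obtained by dressing [8]. The closest work is that of Takeshita and Yasumoto [9], who superpose two such transformations and determine the ends of the result. To our knowledge, the question of which surfaces can be reached by these transformations has not been answered.

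The aim of this work is to answer it. We first show that dressing the Lax pair used in [1] gives no new solution on a nonplanar background (Theorem 1). Another linear problem gives $N$-soliton formulas for every $N$ (Theorems 2 and 4). The main results are three converse statements. The dressings of any background are locally dense (Theorem 3). Every catenoidal end is given by the soliton formula with $N\le\infty$ (Theorem 5). A class of complete surfaces, defined only by its genus and the behavior of its ends, consists of finite solitons (Theorem 6).

\vskip0.3cm
{\bf 2.} We start with the linear system of [1], [3]. Put
$$
g=\frac{1}{\cal L}\begin{pmatrix}1+f_t^2&f_tf_x\\ f_tf_x&1+f_x^2\end{pmatrix},\quad \det g=1,\quad g^{-1}=\{g^{kl}\}, \eqno(3)
$$
and $I_1=g^{-1}g_t$, $I_2=g^{-1}g_x$. On solutions of Eq. (2) one has $\partial_xg_{11}=\partial_tg_{12}$ and $\partial_xg_{12}=\partial_tg_{22}$, and the system
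$$
\Psi_x=\frac{\lambda(g^{11}I_1+g^{12}I_2)-I_2}{\lambda^2+1}\Psi,\qquad
\Psi_t=-\frac{\lambda(g^{21}I_1+g^{22}I_2)+I_1}{\lambda^2+1}\Psi \eqno(4)
$$
has the fundamental solution ([1], Eq. (32))
$$
\Psi=g^{-1}+\lambda\varepsilon,\qquad \Psi^{-1}=\frac{g-\lambda\varepsilon}{1+\lambda^2},\qquad
\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \eqno(5)
$$
The kernel of $\Psi(i)$ is spanned by $(\mu,1)^T$, where $\mu=(g_{12}-i)/g_{22}$. The two relations for $g$, together with $g_{11}=(1+g_{12}^2)/g_{22}$, give
$$
\mu_t=\bar\mu\,\mu_x. \eqno(6)
$$
The function $\mu$ determines $g$. Since ${\rm Tr}\,g={\cal L}+{\cal L}^{-1}$, it also determines $\nabla f$ up to sign. In particular, $\mu$ is constant only for a plane.

Let $f_0$ and $f$ be solutions in the same connected domain, with $f_0$ nonplanar. Suppose that a matrix $\chi(x,t,\lambda)$, holomorphic and invertible near $\lambda=i$, takes solutions of system (4) for $f_0$ to solutions for $f$. Then $C(\lambda)=\Psi^{-1}\chi\Psi_0$ does not depend on $x,t$. By Eq. (5), it has at most a simple pole at $i$, and its residue annihilates $(\mu_0,1)^T$ for all $x,t$. As $\mu_0$ is not constant, the residue is zero. The matrix $C(i)$ is invertible, because $\det C=\det\chi$.

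The equality $\chi(i)\Psi_0(i)=\Psi(i)C(i)$ now shows that $\mu$ is a fixed M\"obius function of $\mu_0$. Hence $\mu_t=\bar\mu_0\mu_x$, and Eq. (6) gives $(\bar\mu-\bar\mu_0)\mu_x=0$. Here $\mu_x\not\equiv0$, since otherwise $\mu$ would be constant. Solutions of Eq. (2) are real analytic, so $\mu=\mu_0$. We have proved the following.

\vskip0.2cm
{\bf Theorem 1.} {\em If a solution $f$ is obtained from a nonplanar solution $f_0$ by dressing system (4) with a matrix holomorphic and invertible at $\lambda=i$, then $f=\pm f_0+{\rm const}$.}
\vskip0.2cm

This covers the four-pole matrix of [1], and also matrices with any number of poles and zeros away from $i$. The underlying reason is that $g$ is an instanton of the sigma model. The degeneration of the dressing action on such solutions is familiar from [10].

\vskip0.3cm
{\bf 3.} We therefore change the linear problem. An MS has the Weierstrass representation [11]
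$$
(x,t,f)={\rm Re}\int\bigl(1-G^2,\ i(1+G^2),\ 2G\bigr)\,\eta, \eqno(7)
$$
where $G$ is the Gauss map and $\eta$ is a holomorphic 1-form. The zeros of the Hopf differential $Q=\eta\,dG$ are the umbilics, i.e., the points of zero curvature. Near any other point there is a coordinate $z$ with $Q=dz^2$; a prime will denote $d/dz$. In terms of the spinors [12] defined by $\eta=\psi_1^2dz$ and $G=\psi_2/\psi_1$, Eq. (7) reads
$$
x+it=\overline{F_{11}}-F_{22},\quad f=2\,{\rm Re}\,F_{12},\quad F_{ab}'=\psi_a\psi_b,\quad \psi_1\psi_2'-\psi_2\psi_1'=1. \eqno(8)
$$
Conversely, every holomorphic pair $\psi=(\psi_1,\psi_2)$ with unit Wronskian gives an immersed MS with the metric $(|\psi_1|^2+|\psi_2|^2)^2|dz|^2$. Where $|\psi_1|\ne|\psi_2|$, this MS is locally the graph of a solution of Eq. (2). Rotations of ${\mathbb R}^3$ act on $\psi$ through $SU(2)$. Since the Wronskian equals one, $\psi_1$ and $\psi_2$ solve the equation
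$$
y''=(u+E)y \eqno(9)
$$
at $E=0$, with a holomorphic potential $u$. We take $E$ as the spectral parameter and apply the binary Darboux transformation [13], which is the dressing with a degenerate kernel. Its algebra is classical; we verify the identities that are needed.

Let $\phi_1,\dots,\phi_N$ solve Eq. (9) at distinct nonzero complex values $E_1,\dots,E_N$. Put $\varphi=(\phi_1,\dots,\phi_N)^T$ and ${\cal E}={\rm diag}(E_j)$. Define a symmetric matrix $\Omega$ by
$$
\Omega_{jk}=\frac{\phi_j'\phi_k-\phi_j\phi_k'}{E_j-E_k}\quad(j\ne k),\qquad \Omega_{jj}=\int\phi_j^2\,dz, \eqno(10)
$$
with any integration constants for which $\det\Omega\not\equiv0$. For a solution $y$ of Eq. (9) with $E\ne E_j$, put $\omega=\omega[y]=({\cal E}-E)^{-1}(\varphi'y-\varphi y')$. Then
$$
\Omega'=\varphi\varphi^T,\qquad {\cal E}\Omega-\Omega{\cal E}=\varphi'\varphi^T-\varphi\varphi'^T,\qquad \omega'=\varphi y. \eqno(11)
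$$
The dressed solution and potential are
$$
\tilde y=y-\varphi^T\Omega^{-1}\omega[y],\qquad \tilde u=u-2(\ln\det\Omega)''. \eqno(12)
$$

To check this, write $\xi=\Omega^{-1}\varphi$, $\sigma=\Omega^{-1}\varphi'$, $\beta=\varphi^T\xi=(\ln\det\Omega)'$ and $\gamma=\varphi'^T\xi$. Differentiating $\Omega\xi=\varphi$ twice and using Eq. (11), we find $\xi'=\sigma-\beta\xi$ and
$$
\Omega\xi''=(\tilde u+{\cal E})\varphi-\beta\varphi'+\gamma\varphi=\Omega(\tilde u+{\cal E})\xi .
$$
Since $\xi^T({\cal E}-E)\omega=\gamma y-\beta y'$, it follows that
$$
\tilde y''=y''-2\beta'y+\gamma y-\beta y'-\xi''^T\omega=(\tilde u+E)\tilde y .
$$
Next, let $\omega_a=\omega[\psi_a]$. We have $\tilde\psi_a'=\psi_a'-\sigma^T\omega_a-\beta\tilde\psi_a$ and $\psi_a\sigma-\psi_a'\xi=\Omega^{-1}{\cal E}\omega_a$. Hence the Wronskian changes by
$$
\omega_1^T\bigl(\Omega^{-1}{\cal E}-{\cal E}\Omega^{-1}+\xi\sigma^T-\sigma\xi^T\bigr)\omega_2,
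$$
which is zero by the second relation in (11). Finally, Eq. (11) gives $(\omega_a^T\Omega^{-1}\omega_b)'=\psi_a\psi_b-\tilde\psi_a\tilde\psi_b$. Thus the Weierstrass integrals of the new surface are
$$
\tilde F_{ab}=F_{ab}-\omega_a^T\,\Omega^{-1}\omega_b . \eqno(13)
$$

{\bf Theorem 2.} {\em For every background (8) and every $N$, formula (13) defines an MS with the same Hopf differential. It is immersed wherever $\det\Omega\ne0$.}
\vskip0.2cm

The relation to earlier work is as follows. The elementary step $\hat\psi=E_1^{-1/2}(\psi'-\psi\phi_1'/\phi_1)$ gives $G'\hat G'=E_1(\hat G-G)^2$, which for real $E_1$ is the Riccati equation of [6], [7]. A second step with the function $\Omega_{11}/\phi_1$ gives Eq. (12) with $N=1$, up to sign. So one soliton is a superposition of two steps with equal parameters, the case excluded in [9].

\vskip0.3cm
{\bf 4.} We now determine what can be reached by repeating the one-soliton transformation. Let two surfaces (8) be defined near the same closed disc in the $z$-plane. A dilation of ${\mathbb R}^3$ by $\rho^2$ multiplies $z$ by $\rho$ and commutes with dressing, so we may take the disc $|z|\le1$.

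Let ${\cal A}$ be the Banach algebra of series $u=\sum_{n\ge0} u_nz^n$ with the norm $\|u\|=\sum|u_n|$. Put $\partial^{-1}=\int_0^z$ and $\kappa_m=(m+1)(m+2)$. The operator $\partial^{-2}$ maps $z^m{\cal A}$ into $z^{m+2}{\cal A}$ with norm $1/\kappa_m$. Successive approximations therefore show that, for $u\in{\cal A}$, a solution of Eq. (9) with fixed initial data lies in ${\cal A}$ together with its derivative, and both depend holomorphically on $(u,E)$.

Up to translation, a surface is determined by the point $P=(u,Y)$ of ${\cal M}={\cal A}\times SL(2,{\mathbb C})$, where $Y$ has the rows $\psi(0)$ and $\psi'(0)$. Convergence in ${\cal M}$ implies uniform convergence of the surfaces.

Fix $E\ne0$ and the initial data $\phi(0)=\alpha_1$, $\phi'(0)=\alpha_2$. Let $D_\epsilon$ be transformation (12) with $N=1$ and $\Omega=\epsilon^{-1}+\partial^{-1}\phi^2$. On the open set $|\epsilon|\,\|\partial^{-1}\phi^2\|<1$, the point $D_\epsilon P\in{\cal M}$ depends holomorphically on $(\epsilon,P)$, and $D_0P=P$. Its velocity at $\epsilon=0$ is
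$$
\delta u=-2(\phi^2)',\qquad
\delta Y=-\left[\frac1E\begin{pmatrix}\alpha_1\alpha_2&-\alpha_1^2\\ \alpha_2^2&-\alpha_1\alpha_2\end{pmatrix}
+\begin{pmatrix}0&0\\ \alpha_1^2&0\end{pmatrix}\right]Y. \eqno(14)
$$

We claim that at every $P$ the vectors (14) span a dense subspace of the tangent space. This is a version of the completeness of squared eigenfunctions, an idea due to Borg [14]. By the Hahn-Banach theorem, it suffices to show that a continuous linear functional $\ell(\delta u)+\ell_0(\delta Y)$ which vanishes on these vectors is zero. The term $\ell(\delta u)$ is entire in $E$, while the matrices multiplying $1/E$ span $sl(2,{\mathbb C})$. Taking the residue at $E=0$, we get $\ell_0=0$. By polarization, $\ell$ then annihilates $H=(y_1y_2)'$ for any two solutions of Eq. (9) with the same $E$.

Take the initial data $(0,1)$ for $y_1$, and $(1,0)$ or $(0,\frac12)$ for $y_2$. Integrating the relations $H'=2y_1'y_2'+2(u+E)y_1y_2$ and $(y_1'y_2')'=(u+E)H$, we obtain
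$$
H=z^j+4E\,\partial^{-2}H+BH,\qquad BH=2\partial^{-2}(uH)+2\partial^{-1}(u\,\partial^{-1}H), \eqno(15)
$$
with $j=0$ or $j=1$, respectively. The operator $B$ maps $z^m{\cal A}$ into $z^{m+2}{\cal A}$ with norm at most $4\|u\|/\kappa_m$, so $1-B$ is invertible. Up to nonzero factors, the Taylor coefficients in $E$ of these two functions $H$ are the elements $e_m$ defined by
$$
(1-B)e_0=1,\quad (1-B)e_1=z,\quad (1-B)e_{m+2}=\kappa_m\partial^{-2}e_m. \eqno(16)
$$
Thus $\ell(e_m)=0$, and $e_m=z^m+r_m$ with $r_m\in z^{m+2}{\cal A}$. The equality $r_{m+2}=\kappa_m\partial^{-2}r_m+Be_{m+2}$ gives
$$
\Bigl(1-\frac{4\|u\|}{\kappa_{m+2}}\Bigr)\kappa_{m+2}\|r_{m+2}\|\le\kappa_m\|r_m\|+4\|u\| .
$$
Since $\sum1/\kappa_m<\infty$, we have $\kappa_m\|r_m\|=O(m)$, and so $\|r_m\|\to0$. Now
$$
|\ell(z^m)|=|\ell(r_m)|\le\|r_m\|\sup_{n>m}|\ell(z^n)| .
$$
Taking the supremum over large $m$, we see that $\ell(z^m)=0$ for all large $m$. Downward induction gives $\ell=0$, which proves the claim.

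Let $\Sigma\subset{\cal M}$ be the closure of the set obtained from the first surface by finite chains of the maps $D_\epsilon$. By continuity, these maps preserve $\Sigma$ wherever they are defined. By composing them, we realize every finite linear combination of vectors (14) at $P\in\Sigma$ as the velocity of a smooth curve lying in $\Sigma$.

Let $P_*$ represent the second surface. Let $d$ be the sum of the norm distance in ${\cal A}$ and a complete Riemannian distance in $SL(2,{\mathbb C})$. Ekeland's variational principle [15], applied to the nonnegative continuous function $d(\cdot,P_*)$ on the complete space $\Sigma$, gives $P\in\Sigma$ such that
$$
d(P_1,P_*)\ge d(P,P_*)-\tfrac12 d(P,P_1)\quad\mbox{for all }P_1\in\Sigma. \eqno(17)
$$
Suppose $P\ne P_*$. Join $P$ to $P_*$ by a smooth shortest path of unit speed. Choose a curve $P(s)$ in $\Sigma$, starting at $P$, whose initial velocity is within $1/4$ of the initial velocity of this path. Then
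$$
d(P(s),P_*)\le d(P,P_*)-\tfrac34s+o(s),\qquad d(P,P(s))\le\tfrac54s+o(s).
$$
For small $s>0$ this contradicts Eq. (17). Hence $P_*\in\Sigma$.

\vskip0.2cm
{\bf Theorem 3.} {\em Let two minimal surfaces (8) be defined near the same closed disc. Up to translations, the second is a uniform limit on this disc of nonsingular surfaces obtained from the first by finitely many one-soliton transformations.}
\vskip0.2cm

The coordinates are harmonic, so all derivatives converge inside the disc. Thus the dressings of any one nonplanar solution of Eq. (2) approximate every solution, with all derivatives, near each of its points of nonzero curvature.

\vskip0.3cm
{\bf 5.} For the catenoid the results become explicit and global. We use the following standard facts [11], [16]. A complete oriented MS has finite total curvature if and only if it is conformally a compact Riemann surface with finitely many punctures (the ends), at which $G$ and $\eta$ are meromorphic. The total curvature is then $-4\pi\deg G$.

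Rotate an end so that $G$ has a zero there, of order $d$. If $\eta$ has a pole of order $m+1$, the end has multiplicity $m$, and it is embedded exactly when $m=1$. For an embedded end, single-valuedness of (7) means ${\rm Res}\,\eta=0$ and ${\rm Res}\,G\eta\in{\mathbb R}$, and $Q$ has order $d-3$. Put $r=|x+it|$. An embedded end is catenoidal if $d=1$; then $f\sim a\ln r$ with $a\ne0$. It is planar if $d\ge2$; then $f-{\rm const}$ has the exact order $r^{1-d}$.

Put $w=e^z$. The catenoid corresponds to
$$
\psi=(w^{-1/2},w^{1/2}),\quad u=\tfrac14,\quad F_{11}=-w^{-1},\quad F_{22}=w,\quad F_{12}=z .
$$
For $E=(k^2-1)/4$, Eq. (9) has the solution $w^{k/2}$. Choose a set ${\cal N}\subset\{2,3,\dots\}$ of $N$ elements and nonzero complex numbers $c_n$, $n\in{\cal N}$. Take
$$
\phi_n=w^{n/2},\qquad \Omega_{mn}=\frac{\delta_{mn}}{nc_n}+\frac{2w^{(m+n)/2}}{m+n}.
$$
Put $\theta_n=c_nw^n$, $T={\rm diag}(n\theta_n)$ and $C_{mn}=2/(m+n)$. Then $\det\Omega$ is a constant multiple of
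$$
\tau=\det(1+TC)=\sum_{J\subset{\cal N}}\ \prod_{n\in J}\theta_n\prod_{\substack{m,n\in J\\ m<n}}\Bigl(\frac{m-n}{m+n}\Bigr)^2, \eqno(18)
$$
where we have used Cauchy's determinant. This is Hirota's soliton sum [17]. We write $\tau[b_n]$ for the same sum with each $\theta_n$ replaced by $b_n\theta_n$.

Let $M=(T^{-1}+C)^{-1}$. Let ${\bf 1}$ and ${\bf d}_k$ be the columns with entries $1$ and $2/(n+k)$. By Eqs. (12) and (13), the solution $w^{k/2}$ is multiplied by $h=1-{\bf d}_k^TM{\bf 1}$, and
$$
\tilde F_{11}=-\frac{1+{\bf d}_{-1}^TM{\bf d}_{-1}}{w},\quad \tilde F_{22}=w(1-{\bf d}_1^TM{\bf d}_1),\quad \tilde F_{12}=z-{\bf d}_{-1}^TM{\bf d}_1 .
$$
To evaluate these expressions, note that
$$
(C-{\bf 1}{\bf d}_k^T)_{mn}=\frac{k-m}{k+n}\,C_{mn},\qquad
(C-k\,{\bf d}_k{\bf d}_k^T)_{mn}=\frac{(m-k)(n-k)}{(m+k)(n+k)}\,C_{mn},
$$
$$
({\bf d}_{-1}{\bf d}_1^T+{\bf d}_1{\bf d}_{-1}^T)_{mn}=\Bigl(\frac{4m}{m^2-1}+\frac{4n}{n^2-1}\Bigr)C_{mn}.
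$$
To the first two identities we apply $\det(1+T(C+ab^T))=\tau\,(1+b^TMa)$. We multiply the third by $M$, take the trace, and use $(MC)_{nn}=\theta_n\partial\ln\tau/\partial\theta_n$. The result is
$$
h(w,k)=\frac1\tau\,\tau\Bigl[\frac{k-n}{k+n}\Bigr],\quad \tilde\psi_1=w^{-1/2}h(w,-1),\quad \tilde\psi_2=w^{1/2}h(w,1), \eqno(19)
$$
and the $N$-soliton surface is given, without any integration, by
$$
x+it=-\overline{\Bigl(\frac{\tau_+}{w\tau}\Bigr)}-\frac{w\tau_-}{\tau},\qquad
f=2\ln|w|-2\,{\rm Re}\,\frac{\dot\tau}{\tau}, \eqno(20)
$$
$$
\tau_\pm=\tau\Bigl[\Bigl(\frac{n+1}{n-1}\Bigr)^{\pm2}\Bigr],\qquad
\dot\tau=\sum_n\frac{4n}{n^2-1}\,\theta_n\frac{\partial\tau}{\partial\theta_n}.
$$

This surface is single-valued, and $\tau$ is a polynomial in $w$ of degree $\nu=\sum_{n\in{\cal N}}n$. The functions $h(w,\pm1)$ have finite nonzero limits at $0$ and $\infty$, so both points are catenoidal ends.

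At a zero $z_0$ of $\tau$ of order $m$, we have $\tilde u=2m(z-z_0)^{-2}+O(1)$. The solutions $\tilde\psi_a$ are meromorphic, so the exponents of Eq. (9) are integers $-l$ and $l+1$, where $l(l+1)=2m$ and $l\ge1$. After a rotation, these are the orders of $\tilde\psi_1$ and $\tilde\psi_2$. Then $\eta$ has a pole of order $2l$, the height $f$ is bounded, and $G$ has local degree $2l+1$. The map $G$ has no other branch points, so the Riemann-Hurwitz formula gives $\deg G=1+\sum l$.

For generic $c_n$ all zeros of $\tau$ are simple. Since the discriminant is a polynomial in the $c_n$, one example suffices, and we find it by induction on $N$. Write $\tau=\tau_0+c_nw^n\tau_1$, where $\tau_0$ corresponds to ${\cal N}\setminus\{n\}$ and has simple zeros. Both $\tau_0$ and $\tau_1$ have degree $\nu-n$ and do not depend on $c_n$. As $c_n\to0$, exactly $\nu-n$ zeros of $\tau$ tend to those of $\tau_0$. The other $n$ are asymptotic to the distinct roots of $c_nw^n=-(\tau_0/\tau_1)(\infty)$.

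\vskip0.2cm
{\bf Theorem 4.} {\em Formula (20) defines a complete immersed MS of genus zero with two catenoidal ends. Every zero of $\tau$ has order $l(l+1)/2$ for some $l\ge1$ and is a planar end of multiplicity $2l-1$. The total curvature is $-4\pi(1+\sum l)$. On a nonempty Zariski open set of parameters, there are $\nu$ embedded planar ends, each with $f={\rm const}+O(r^{-2})$ after a rotation.}

\vskip0.3cm
{\bf 6.} We turn to the inverse problem. Take an arbitrary catenoidal end. Rotate it so that $G=0$ at the puncture, and multiply the position vector by a real constant so that ${\rm Res}\,G\eta=1$. Then $\eta=(G^{-2}+O(1))\,dG$, and the coordinate $w=\exp\int\sqrt Q$ is fixed uniquely by
$$
Q=dw^2/w^2,\qquad G=w+O(w^3).
$$
We call such an end normalized. Let it be defined for $0<|w|<R$. The functions $v_a=w^{1/2}\psi_a$, i.e., $v_1=G_w^{-1/2}$ and $v_2=Gv_1$, are holomorphic for $|w|<R$ and have unit Wronskian in $w$. Hence $v=(v_1,v_2)$ satisfies
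$$
v_{ww}=w^{-2}q\,v,\quad v(0)=(1,0),\quad v_w(0)=(0,1),\quad q=u-\tfrac14=\sum_{n\ge2}q_nw^n. \eqno(21)
$$
Conversely, every such $q$ defines a normalized end, unique up to translation.

Potentials containing only positive powers of $e^z$ were studied by Gasymov [18], and we use his spectral data. For $k\notin{\mathbb Z}$, Eq. (9) has the solution $w^{k/2}h$, where
$$
h=\sum_{p\ge0}a_p(k)w^p,\qquad a_0=1,\qquad p(p+k)a_p=\sum_{j=2}^pq_ja_{p-j}. \eqno(22)
$$
Each $a_p$ is rational in $k$, with at most simple poles at $-1,\dots,-p$ and no others. For $n\ge2$ define
$$
c_n=-\frac1{2n}\mathop{\rm Res}_{k=-n}a_n(k)=-\frac1{2n^2}\sum_{j=2}^nq_j\,a_{n-j}(-n). \eqno(23)
$$
These numbers have three properties.

a) The sum $c_n+q_n/(2n^2)$ is a polynomial in $q_2,\dots,q_{n-2}$. Therefore $(c_2,\dots,c_n)$ and $(q_2,\dots,q_n)$ determine each other.

b) For surface (20), Eq. (23) returns its parameters, with $c_n=0$ for $n\notin{\cal N}$. Indeed, its end $w=0$ is normalized, since $h=1+O(w^2)$. By Eq. (19), the residue of $h$ at $k=-n$ is $-2nc_nw^n+O(w^{n+1})$ for $n\in{\cal N}$, and is zero otherwise.

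c) Let $\rho<R$ and $A=\sum|q_j|\rho^j$. Then $|c_n|\rho^n\le A/(2n^2)$ for $n\ge A+1$. Indeed, $|p(p-n)|\ge n-1\ge A$ for $1\le p<n$. Induction in Eq. (22) gives $|a_p(-n)|\rho^p\le1$ for $p<n$, and Eq. (23) gives the bound.

Let $\tau^{(L)}$ and $q^{(L)}=-2(\ln\tau^{(L)})''$ belong to surface (20) with the parameters $c_2,\dots,c_L$ found from Eq. (23). By a) and b), $q^{(L)}=q+O(w^{L+1})$.

Now let $J$ in Eq. (18) run over all finite subsets of $\{2,3,\dots\}$. The series $\tau$, $\tau_\pm$, $\dot\tau$ and the numerators of $h(w,\pm1)$ are majorized termwise by the expansion of $\prod(1+9|c_nw^n|)$. By c), they converge on every disc $|w|\le\rho_0<\rho$, and truncation at $L$ gives an error $O((\rho_0/\rho)^L)$. Passing to the limit near $w=0$, we find $q=-2(\ln\tau)''$. This identity extends to $|w|<R$. A zero of $\tau$ would be a pole of $q$, so $\tau$ has no zeros there. Thus the spinors (19) converge to those determined by Eq. (21), and the surfaces converge to a translate of the given end.

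Conversely, for any sequence $c_n$ of at most exponential growth, the same series converge near $w=0$ and define a normalized end. Since $\tau-\tau^{(L)}=O(w^{L+1})$, property b) shows that Eq. (23) recovers the sequence.

\vskip0.2cm
{\bf Theorem 5.} {\em Formulas (20) and (23) give a bijection between normalized catenoidal ends, up to translation, and sequences $(c_n)_{n\ge2}$ with $\limsup|c_n|^{1/n}<\infty$. If the end is defined for $0<|w|<R$, its finite-soliton truncations converge to it at a geometric rate on every compact subset of this punctured disc.}
\vskip0.2cm

The graph of any solution of Eq. (2) outside a disc is, near infinity, an embedded end of finite total curvature [19], [11]. So, up to similarity, Eq. (20) describes near infinity every exterior solution that is not asymptotic to a plane.

Theorem 5 also sharpens Theorem 3 for this background. Let an MS (8) be given near a smoothly bounded closed Jordan domain $K$ of the $z$-plane. After a dilation, $K$ lies in the strip $|{\rm Im}\,z|<\pi$. Join $w=0$ to $e^K$ by a smooth arc $\Gamma$ that meets $e^K$ only at its endpoint. Extend $G$ along $\Gamma$ as a smooth immersion into the sphere, with $G=w$ near $0$. Then $v=(G_w^{-1/2},GG_w^{-1/2})$ has the initial data (21) and equals $\pm w^{1/2}\psi$ on $e^K$. It satisfies $v_{ww}=Vv$, where $V$ is continuous on $e^K\cup\Gamma$ and holomorphic in the interior.

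The complement of $e^K\cup\Gamma$ is connected, so by Mergelyan's theorem $V$ is a uniform limit of polynomials $V_j$ (compare [20]). By continuous dependence of solutions on the coefficient, the ends with $q=w^2V_j$ converge on $e^K$ to the given surface. For them $R=\infty$. Applying Theorem 5, and perturbing the parameters to make the zeros of $\tau$ simple, we obtain the following.

\vskip0.2cm
{\bf Corollary.} {\em Every MS (8) defined near $K$ is a uniform limit on $K$ of dilated and translated finite-soliton surfaces (20), all of whose ends are embedded.}
\vskip0.2cm

Approximation by complete surfaces of finite total curvature is known in much greater generality [21]. What is new here is that the single explicit family (20) suffices.

\vskip0.3cm
{\bf 7.} It remains to recognize the finite sequences geometrically. Consider a complete immersed MS of genus zero and finite total curvature, with all ends embedded. Suppose that two ends are catenoidal, and that the other $\nu$ are planar with $d\ge3$.

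The differential $Q$ then has two double poles and no other poles. Its divisor on the sphere has degree $-4$, so it has no zeros. Place the catenoidal ends at $0$ and $\infty$ and normalize the first. Then $Q=dw^2/w^2$ in a global coordinate $w$. The function $q=-\frac12w^2\{G,w\}$, where $\{G,w\}$ is the Schwarzian derivative, is rational and has poles only at the planar ends $w_1,\dots,w_\nu$. It vanishes at $\infty$, because $G$ is unbranched there.

At a planar end put $\zeta=z-\ln w_j$ and rotate so that $G=0$; this does not change $u$. The form $\eta=\psi_1^2dz$ has a double pole with zero residue, so
$$
\psi_1={\rm const}\cdot\zeta^{-1}\bigl(1+\alpha\zeta^2+\beta\zeta^3+\dots\bigr),\qquad
u=\frac{\psi_1''}{\psi_1}=\frac2{\zeta^2}-2\alpha+O(\zeta^2). \eqno(24)
$$
The absence of the terms $\zeta^{-1}$ and $\zeta$ is the trivial monodromy condition of [22]. Its connection with soliton potentials is known [23]; in our setting there is a short direct argument.

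Substituting $y=\sum_{j\ge0}b_j\zeta^{j-1}$ into Eq. (9), we get
$$
j(j-3)b_j=(E-2\alpha)b_{j-2}+\dots,
$$
where the omitted terms contain only $b_0,\dots,b_{j-4}$. Thus $b_1=0$, and the equation with $j=3$ holds identically. Hence, for every $E$, all solutions are meromorphic at $w_j$, with at most a simple pole.

It follows that, for $k\notin{\mathbb Z}$, the series $h$ in Eq. (22) continues to a single-valued meromorphic function on ${\mathbb C}$. The point $\infty$ is a regular singular point, and near it $h=h_1+w^{-k}h_2$, with $h_1,h_2$ holomorphic in $1/w$. Single-valuedness forces $h_2=0$. So $h\prod_j(1-w/w_j)$ is a polynomial in $w$ of degree at most $\nu$.

Consequently, every $a_p(k)$ is a linear combination of $a_0(k),\dots,a_\nu(k)$ with coefficients independent of $k$. It has no pole at $k=-n$ for $n>\nu$, and therefore $c_n=0$ for $n>\nu$. By Theorem 5 and analytic continuation, the surface is given by Eq. (20) with a finite set ${\cal N}$. Its ends are embedded, so the zeros of $\tau$ are simple and $\deg\tau=\nu$. Together with Theorem 4, this gives the classification.

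\vskip0.2cm
{\bf Theorem 6.} {\em Consider complete immersed minimal surfaces of genus zero and finite total curvature whose ends are two catenoidal ends and $\nu$ embedded planar ends with decay $O(r^{-2})$. Up to similarity, they are exactly the surfaces (20) for which $\sum_{n\in{\cal N}}n=\nu$ and $\tau$ has simple zeros. With one catenoidal end normalized, and up to translation, they form disjoint families indexed by the partitions of $\nu$ into distinct parts greater than one. The family with $N$ parts is a nonempty Zariski open subset of $({\mathbb C}\setminus\{0\})^N$.}
\vskip0.2cm

We give three examples.

i). For ${\cal N}=\{n\}$ we have $\tau=1+c_nw^n$, and Eq. (20) gives the catenoids with $n$ planar ends of [5], [6]. Sets of two elements give the surfaces of [9]; their ends of multiplicity three are the triple zeros of $\tau$. By Theorem 6, the class considered has no surface with $\nu=1$, and these known families exhaust it for $2\le\nu\le8$. For $\nu=9$ there are five families, corresponding to $9$, $2+7$, $3+6$, $4+5$ and $2+3+4$. The last has
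$$
\tau=1+\theta_2+\theta_3+\theta_4+\frac{\theta_2\theta_3}{25}+\frac{\theta_2\theta_4}{9}+\frac{\theta_3\theta_4}{49}+\frac{\theta_2\theta_3\theta_4}{11025}, \eqno(25)
$$
and its members have eleven embedded ends and total curvature $-40\pi$.

ii). Multiplying all $F_{ab}$ by $i$ turns the catenoid into the helicoid, the nonplanar background considered in [1]. Its $N$-soliton dressing is
$$
x+it=i\,\overline{\Bigl(\frac{\tau_+}{w\tau}\Bigr)}-i\,\frac{w\tau_-}{\tau},\qquad
f=-2\arg w+2\,{\rm Im}\,\frac{\dot\tau}{\tau}. \eqno(26)
$$
This surface is invariant under the shift $f\to f+4\pi$.

iii). For the end with $G=\tanh w$ we have $q=w^2$. Equations (22) and (23) give $c_{2m+1}=0$ and $c_{2m}=(-1/4)^m/(2(m!)^2)$. This end contains infinitely many solitons, and series (18) sums to $\tau=e^{-w^2/8}$.

\vskip0.3cm
In conclusion, we note the limits of these results. The solutions of Eq. (2) are obtained in parametric form. Theorem 3 does not cover neighborhoods of umbilics, and Theorem 5 does not cover exterior solutions asymptotic to a plane.

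\vskip1cm
\centerline{\bf REFERENCES}
\vskip0.3cm

\begin{enumerate}
\item E.Sh. Gutshabash, {\em Nonlinear sigma model, Zakharov-Shabat method, and new exact forms of the minimal surfaces in ${\mathbb R}^3$}, arXiv:1409.6741 (2014).
\item V.E. Zakharov, A.B. Shabat, Funkts. Analiz Prilozh. {\bf 8}, 43 (1974).
\item J.C. Brunelli, M. G\"urses, K. Zheltukhin, Rev. Math. Phys. {\bf 13}, 529 (2001).
\item K. Leschke, K. Moriya, Math. Z. {\bf 291}, 1015 (2019).
\item A.V. Corro, W. Ferreira, K. Tenenblat, Geom. Dedicata {\bf 96}, 117 (2003).
\item A. Mart\'{\i}nez, P. Roitman, K. Tenenblat, Ann. Global Anal. Geom. {\bf 48}, 233 (2015).
\item U. Hertrich-Jeromin, A. Honda, {\em Minimal Darboux transformations}, arXiv:1602.06682 (2016).
\item T. Raujouan, N. Schmitt, J. Ziefle, {\em Loop Weierstrass representation}, preprint (2024).
\item S. Takeshita, M. Yasumoto, {\em Iterated minimal Darboux transformations}, arXiv:2611.06086 (2026).
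\item K. Uhlenbeck, J. Differential Geom. {\bf 30}, 1 (1989).
\item R. Osserman, {\em A Survey of Minimal Surfaces}, Dover, New York, 1986.
\item R. Kusner, N. Schmitt, {\em The spinor representation of minimal surfaces}, arXiv:dg-ga/9512003 (1995).
\item V.B. Matveev, M.A. Salle, {\em Darboux Transformations and Solitons}, Springer, Berlin, 1991.
\item G. Borg, Acta Math. {\bf 78}, 1 (1946).
\item I. Ekeland, J. Math. Anal. Appl. {\bf 47}, 324 (1974).
\item D. Hoffman, H. Karcher, {\em Complete embedded minimal surfaces of finite total curvature}, in Geometry V, Springer, Berlin, 1997; arXiv:math/9508213.
\item R. Hirota, Phys. Rev. Lett. {\bf 27}, 1192 (1971).
\item M.G. Gasymov, Funct. Anal. Appl. {\bf 14}, 11 (1980).
\item L. Bers, Ann. of Math. {\bf 53}, 364 (1951).
\item D. Pohl, O. Roth, {\em Universal locally univalent functions and universal conformal metrics with constant curvature}, arXiv preprint.
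\item F.J. L\'opez, Trans. Amer. Math. Soc. {\bf 366}, 6201 (2014).
\item J.J. Duistermaat, F.A. Gr\"unbaum, Comm. Math. Phys. {\bf 103}, 177 (1986).
\item F. Gesztesy, K. Unterkofler, R. Weikard, Trans. Amer. Math. Soc. {\bf 358}, 603 (2006).
\end{enumerate}

\end{document}
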